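\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nparagraph}[1]{\vskip.2cm\textit{#1}.}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dG}{d\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular limits of passive networks]{Singular limits of passive quantum stochastic networks built from one nonlinear component}
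\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks in which light passes through beam splitters, empty cavities and copies of one fixed nonlinear device. The device is described by a Hudson--Parthasarathy equation that conserves the number of excitations; an atom in a leaky cavity is the standard example. We determine, up to a time delay, all unitary input-output maps that are strong limits of such networks. If the device is nonlinear on two photons, these are all the unitaries on Fock space that fix the vacuum and conserve photon number and energy. In general, the only further invariant is the photon number at which the nonlinearity sets in. No feedback, measurement or time-dependent control is used. For a single waveguide containing nothing but two-level atoms we prove a dichotomy: atoms of one linewidth have commuting scattering operators, while any two linewidths are universal. With one coherent pulse as an additional input, every nonlinear device yields every unitary on Fock space.
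\end{abstract}

\keywords{Quantum stochastic differential equations; Adiabatic elimination; Network synthesis; Multiphoton scattering; Universality}

\maketitle

\section{Introduction}

A two-level atom in a cavity with one leaky mirror is the basic nonlinear element of quantum optics. Together with the field outside the cavity, it evolves according to the Hudson--Parthasarathy equation \cite{HP}
\begin{equation}
\label{eq:jc}
dU_t=\left\{\sqrt{\kappa}\,b\,dA_t^\dag-\sqrt{\kappa}\,b^\dag dA_t-\frac{\kappa}{2}\,b^\dag b\,dt-iH\,dt\right\}U_t .
\end{equation}
Here $H=\Delta\,\sigma^\dag\sigma+g(\sigma b^\dag+\sigma^\dag b)$, and $b$ and $\sigma$ are the lowering operators of the cavity and the atom. Gough and van Handel \cite{GvH} proved that the cavity can be eliminated from equations of this type. If $\kappa,g\to\infty$ with $\gamma=4g^2/\kappa$ fixed, their limit is, up to constant phases,
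\begin{equation}
\label{eq:atom}
dU_t=\left\{\sqrt{\gamma}\,\sigma\,dA_t^\dag-\sqrt{\gamma}\,\sigma^\dag dA_t-\left(\frac{\gamma}{2}+i\Delta\right)\sigma^\dag\sigma\,dt\right\}U_t .
\end{equation}
The atom now interacts directly with a travelling field, with a linewidth $\gamma$ set by the designer. It was in this regime that Turchette {\it et al.}\ \cite{THL} measured conditional phase shifts between weak beams of light.

Elimination is useful in design because it converts interactions that are available into interactions that are not. This raises the inverse problem. Suppose that we may combine any number of copies of a given device with linear optics, and take any singular limit we please. Which transformations of the field can be produced? Two constraints are evident. The photon number is conserved, as nothing is pumped or lost, and the total frequency is conserved, as nothing depends on time. We will show that for (\ref{eq:jc}) and (\ref{eq:atom}) there are no other constraints once a delay is allowed, and we will solve the problem for every stable passive Hudson--Parthasarathy model.

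\nparagraph{Previous work}
The limit theorems of \cite{GvH}, and their extension in \cite{BHS}, start from a given model and compute its limit. For \emph{linear} models the inverse problem is the subject of quantum network synthesis. Nurdin, James and Doherty \cite{NJD} showed how to build any linear quantum stochastic system from standard components, and Nurdin \cite{Nur} showed that a cascade of cavities suffices for the transfer function of a passive one. The network formalism of \cite{GJ} applies to nonlinear models as well (see the survey \cite{CKS}), but we know of no corresponding synthesis theorem for their multiphoton scattering operators.

For finitely many modes and switchable interactions, it is known that linear optics and one nonlinearity are typically universal \cite{LB}. The closest result is the classification of Oszmaniec and Zimbor\'as \cite{OZ}, for a fixed number of photons in a fixed number of modes. A static device acting on a travelling field preserves no finite set of modes, however. It distorts pulses and entangles their frequencies, and its inverse is not available. Shapiro \cite{Sha} and Gea-Banacloche \cite{GB} found that multimode effects defeat the natural proposals for a Kerr phase gate, and Xu, Rephaeli and Fan \cite{XRF} derived a general constraint on the two-photon scattering matrix of a localized system.

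These obstructions have since been overcome for particular gates. Brod and Combes \cite{BC} obtained a passive controlled-phase gate for narrowband counter-propagating photons, motivated by the quantum walk construction of \cite{CGW}; see \cite{SLS,LVRG} for later designs. Other schemes use mode projection or time-dependent modulation \cite{CCS,PCMS}. Each of these works constructs a specific operation on suitably chosen pulses. We characterize the whole set of limits, for all pulse shapes and all photon numbers.

Finally, Rupasov and Yudson \cite{RY} solved the chain of atoms (\ref{eq:atom}) with equal linewidths by the Bethe ansatz; see also \cite{MCC}. Pletyukhov and Gritsev \cite{PG} observed that the two-photon scattering matrices of different atoms need not commute. We will see that unequal linewidths always lead to universality.

\nparagraph{Statement of the problem}
A passive device that starts in its ground state maps the incoming field to the outgoing field by a unitary operator $S$ on Fock space. The \emph{order} of the device is the least number $k$ of photons on which $S$ differs from a linear optical element. We ask for the strong limits of $e^{-i\tau\Omega}S$, where $S$ now belongs to a feedforward network and $e^{i\tau\Omega}$ is a delay common to all outputs. There are three results.
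\begin{itemize}
\item With linear elements and one device of order $k$, the limits are exactly the unitaries that conserve number and frequency and are linear on fewer than $k$ photons (Theorem \ref{thm:main}).
\item For atoms (\ref{eq:atom}) with adjustable detunings, no linear elements are needed as soon as two linewidths are present (Theorem \ref{thm:atoms}).
\item One coherent pulse removes all constraints, for any finite $k$ (Theorem \ref{thm:laser}).
\end{itemize}
The central step is an adiabatic elimination in which the fast variable is an entire auxiliary field. It produces a lossless $k$-photon interaction of \emph{either} sign, which substitutes for the missing inverse of the device.

All components are assumed to be free of losses. The results concern input-output maps, not internal dynamics, and the proofs give no useful bound on the size of the network or on its delay.

\section{Preliminaries}

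Let $\F$ be the symmetric Fock space over $L^2(\R;\C^m)$, where $m$ is the number of channels. We write $\Phi$ for the vacuum, $\F_j$ for the $j$-photon sector, and $X_j$ for the restriction to $\F_j$ of a number conserving operator $X$. A photon is described by its arrival time $t$ or by its frequency $\omega$, where $f(t)=(2\pi)^{-1/2}\int e^{-i\omega t}\hat f(\omega)\,d\omega$. The photon number is $N$ and the total frequency is $\Omega$, so that $e^{i\tau\Omega}$ is the delay by $\tau$.

For a matrix function $u(\omega)$, the operator $\Gamma(u)$ acts on $\F_j$ as $u^{\otimes j}$. For a bounded operator $X$ on $\F_k$, the $k$-body operator $\dG_k(X)$ acts on $\F_j$ as the sum of the copies of $X$ on all $k$-element subsets of the tensor factors. It vanishes for $j<k$.

Let $\cM$ be the von Neumann algebra of operators that commute with $N$ and $\Omega$, and let $\cM_j$ be its restriction to $\F_j$. In the frequency representation $\F_j=\int^\oplus\F_j(E)\,dE$. Here $\F_j(E)$ consists of the symmetric square integrable $(\C^m)^{\otimes j}$-valued functions on the hyperplane
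$$
\Sigma_j(E)=\{x\in\R^j:x_1+\cdots+x_j=E\},
$$
with measure $dx_1\cdots dx_{j-1}$. The elements of $\cM_j$ are the essentially bounded operator fields $X(E)$.

Let $j\ge2$. We call $X\in\cM_j$ \emph{regular} if the Hilbert--Schmidt norm of $X(E)$ is essentially bounded. A regular operator has a matrix kernel $X(x,y)$ on the energy shell
$$
\cE_j=\{(x,y)\in\R^j\times\R^j:x_1+\cdots+x_j=y_1+\cdots+y_j\}.
$$
A countable family of regular operators is \emph{full} if, at almost every point of $\cE_j$, at least one of their kernels is nonzero.

Let $\cU$ be the group of unitaries in $\cM$ that fix $\Phi$. For $U\in\cU$, the operator $U_1$ is multiplication by a unitary matrix function of $\omega$. For $k\ge 2$ we put
$$
\cU_k=\{U\in\cU:U_j=U_1^{\otimes j}\text{ for all }j<k\}.
$$
In particular $\cU_2=\cU$.

\nparagraph{Passive components}
The devices that we allow are as follows.

\begin{definition}
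A \emph{component} with $m$ channels consists of a Hilbert space $\h=\bigoplus_{j\ge0}\h_j$, with $\dim\h_j<\infty$ and $\h_0=\C e_0$, and a triple $G=(W,L,H)$. The operator $W$ on $\h\otimes\C^m$ is unitary, the operator $H$ on $\h$ is self-adjoint, and both preserve the grading. The operator $L$ maps $\h_j$ into $\h_{j-1}\otimes\C^m$, and $Le_0=He_0=0$. We write
$$
M=-L^\dag W,\qquad K=-iH-\tfrac12L^\dag L,
$$
and we require \emph{stability}: for $j\ge1$, all eigenvalues of $K$ on $\h_j$ have negative real part.
\end{definition}

Stability says that no excitation can remain trapped in the device. The evolution from time $s$ to time $t$ solves
\begin{equation}
\label{eq:qsde}
dU_{t,s}=\Big\{\sum_{a,b}(W_{ab}-\delta_{ab})\,d\Lambda^{ab}_t+\sum_aL_a\,dA^{a\dag}_t+\sum_aM_a\,dA^a_t+K\,dt\Big\}U_{t,s},
\end{equation}
with $U_{s,s}=I$. The total number of excitations is conserved. On each excitation sector the coefficients may therefore be truncated, and \cite{HP} gives a unique unitary solution.

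Split the field at time zero as $\F=\F^-\otimes\F^+$.

\begin{lemma}
\label{lem:scat}
The limits
$$
V_-\psi=\lim_{s\to-\infty}U_{0,s}(e_0\otimes\psi),\qquad
V_+^\dag\psi=\lim_{t\to\infty}U_{t,0}^\dag(e_0\otimes\psi)
$$
define unitaries $V_-:\F^-\to\h\otimes\F^-$ and $V_+:\h\otimes\F^+\to\F^+$. The scattering operator $S=(I\otimes V_+)(V_-\otimes I)$ belongs to $\cU$, and $U_{t,s}(e_0\otimes\psi)\to e_0\otimes S\psi$ as $t,-s\to\infty$.
\end{lemma}

\begin{proof}
The evolution fixes $e_0\otimes\Phi$. If $\psi$ is supported in a bounded time interval, the first expression is therefore eventually constant. Hence $V_-$ exists and is isometric.

Let $\chi\in\h\otimes\F^-$ have finitely many excitations and be supported in $[s_0,0]$. In $U_{0,s}^\dag\chi=U_{s_0,s}^\dag U_{0,s_0}^\dag\chi$, the factor $U_{s_0,s}^\dag$ acts on the vacuum of $[s,s_0]$. The part of the result orthogonal to $e_0$ is a finite sum of iterated integrals of products of the decaying matrices $e^{K^\dag u}|_{\h_j}$, $j\ge1$, of total duration $s_0-s$. It tends to zero, so $\chi\in\ran V_-$. The argument for $V_+$ is the same with time reversed. The limit formula follows. Conservation of excitations and covariance of (\ref{eq:qsde}) under time shifts give $S\in\cU$.
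\end{proof}

We will also use the isometries
$$
O_-v=V_-^\dag(v\otimes\Phi),\qquad O_+v=V_+(v\otimes\Phi),\qquad v\in\h .
$$
The input $O_-v$ is completely absorbed and leaves the device in the state $v$, which then radiates $O_+v$. In other words,
\begin{equation}
\label{eq:hankel}
S(O_-v\otimes\Phi)=\Phi\otimes O_+v .
\end{equation}

Iterating (\ref{eq:qsde}) gives the usual Maassen--Meyer kernel \cite{Mey} of $S$, which has the following description. Regard symmetric functions as functions of ordered times. A \emph{history} is a sequence of events at increasing times. An event is one of three kinds:
\begin{itemize}
\item the absorption of an input photon, with factor $M$;
\item the emission of an output photon, with factor $L$;
\item the passage of a photon from input to output, with factor $W=I+(W-I)$.
\end{itemize}
An interval of length $u$ between events has the factor $e^{Ku}$. The kernel of $S_j$ is the sum of the time-ordered products of these factors, taken from $e_0$ to $e_0$, over the finitely many types of histories with $j$ inputs and $j$ outputs. It is a locally finite matrix measure, in which each passage identifies an input time with an output time.

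Every component $G$ has a \emph{linearization} $G^\circ$. This is the system of oscillators on the Fock space $\h^\circ$ over $\h_1$ that has the same coefficients as $G$ in the one-excitation sector. It is stable, and its scattering operator is $S^\circ=\Gamma(S_1)$. The \emph{order} of $G$ is the least $k$ with $S_k\ne S^\circ_k$. We call $G$ \emph{nonlinear} if such a $k$ exists.

An empty cavity, with $W=I$, $L=\sqrt\gamma\,b$ and $H=\Delta b^\dag b$, has scattering operator $\Gamma(s_{\Delta,\gamma})$, where
$$
s_{\Delta,\gamma}(\omega)=\frac{\omega-\Delta-i\gamma/2}{\omega-\Delta+i\gamma/2}.
$$
It is the linearization of the atom (\ref{eq:atom}), whose scattering operator we denote by $S_{\Delta,\gamma}$.

\nparagraph{Networks}
A \emph{$G$-network} is a finite series connection \cite{GJ} of elements of three kinds: a constant unitary that mixes the channels, an empty cavity on one channel, and a copy of $G$ on some of the channels. Its scattering operator is the product of those of its elements. Besides the $m$ signal channels, a network may have auxiliary channels whose input is the vacuum.

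\begin{definition}
A unitary $U$ on the signal Fock space is \emph{attainable} by a class of networks if the following holds. For all vectors $\psi_1,\dots,\psi_q$ and all $\eta>0$ there are a network in the class, with scattering operator $S$, and a number $\tau\in\R$ such that
$$
\|S(\psi_i\otimes\Phi)-e^{i\tau\Omega}(U\psi_i\otimes\Phi)\|<\eta,\qquad i=1,\dots,q.
$$
\end{definition}

The linear case is a variant of classical approximation results for quotients of inner functions. We need a version with a fixed linewidth.

\begin{lemma}
\label{lem:linear}
{\rm(i)} Fix $\gamma>0$. The products of the functions $s_{\Delta,\gamma}$, $e^{i\theta}$ and $e^{i\tau\omega}$, with $\Delta,\theta,\tau\in\R$, are strongly dense in the unitary multiplication operators on $L^2(\R)$.

{\rm(ii)} For every measurable unitary matrix function $u(\omega)$, the operator $\Gamma(u)$ is attainable by cavities and constant unitaries, without auxiliary channels.
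\end{lemma}

\begin{proof}
(i) Let $\mathcal S$ be the closure of these products in the unitary group. By Euler's product formula,
$$
\lim_{J\to\infty}\prod_{|j|\le J}s_{\Delta+jh,\gamma}(\omega)=\frac{\sin(\pi(\omega-\Delta-i\gamma/2)/h)}{\sin(\pi(\omega-\Delta+i\gamma/2)/h)}.
$$
The right-hand side is $-e^{2\pi i(\omega-\Delta)/h}(1+o(1))$ as $h\to0^+$, uniformly in $\omega$. Omitting the factor $j=0$ shows that $1/s_{\Delta,\gamma}\in\mathcal S$. Hence $\mathcal S$ contains, for all real $t$,
$$
\lim_{J\to\infty}(s_{\Delta-t/J,\gamma}/s_{\Delta,\gamma})^J=e^{itp(\omega-\Delta)},\qquad p(\omega)=\frac{\gamma}{\omega^2+\gamma^2/4}.
$$
The Fourier transform of $p$ has no zeros, so the translates of $p$ span a dense subspace of the real space $C_0(\R)$. Thus $e^{i\varphi}\in\mathcal S$ for all real $\varphi\in C_0(\R)$. Every measurable unimodular function is an almost everywhere limit of such functions.

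(ii) For $\tau>0$ we have $(-s_{0,4J/\tau})^J\to e^{i\tau\omega}$. As a common delay of either sign is free, we obtain a delay of either sign on each channel separately. By (i) we then obtain all diagonal $u$. A function $u$ with finitely many values is a product of diagonal functions and constant unitaries, and such functions are dense.
\end{proof}

\section{Weak coupling limit ($\varepsilon\to0^+$)}
\label{sec:weak}

Networks form only a semigroup, and a fixed component has no infinitesimal version. We can nevertheless work with generators if we first average over networks. The averaging is only a device of proof and is removed in Lemma \ref{lem:extreme}. Weak closure always refers to the weak operator topology.

By a \emph{convex semigroup} we mean a weakly closed convex set $\cC$ of contractions on a Hilbert space that contains $I$ and is closed under products. We associate with it
\begin{gather*}
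\cW=\{X\text{ bounded}:e^{tX}\in\cC\text{ for all }t\ge0\},\\
\la=\mathrm{span}_\C\{A=A^\dag:\pm iA\in\cW\}.
\end{gather*}
If an orthogonal projection $P$ belongs to $\cC$, then $P\cC P\subset\cC$ is a convex semigroup on $\ran P$.

\begin{lemma}
\label{lem:wedge}
{\rm(i)} $\cW$ is a weakly closed convex cone that contains $\cC-I$. If $X\in\cW$, then $(I-tX)^{-1}\in\cC$ for all $t>0$. Conversely, a bounded $X$ lies in $\cW$ if this holds for all small $t>0$.

{\rm(ii)} If $A\in\la$ is self-adjoint, then $e^{iA}\in\cC$ and $e^{iA}\la\,e^{-iA}=\la$. The space $\la$ is weakly closed, and it is closed under adjoints and commutators.
\end{lemma}

\begin{proof}
For $C\in\cC$, the operator $e^{t(C-I)}$ is a Poisson average of powers of $C$. The Lie product formula shows that $\cW$ is a convex cone. The assertions on resolvents follow from
$$
(I-tX)^{-1}=\int_0^\infty e^{-s}e^{stX}\,ds,\qquad e^{tX}=\lim_{J\to\infty}(I-tX/J)^{-J}.
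$$
By convexity, any $X$ in the weak closure of $\cW$ is the strong limit of a net $X_\alpha\in\cW$. All these operators are dissipative, so
$$
(I-tX_\alpha)^{-1}-(I-tX)^{-1}=t(I-tX_\alpha)^{-1}(X_\alpha-X)(I-tX)^{-1}
$$
tends strongly to zero. Thus $X\in\cW$.

By (i), the self-adjoint $A$ with $\pm iA\in\cW$ form a weakly closed real vector space, which is the self-adjoint part of $\la$. It is invariant under conjugation by any unitary that lies in $\cC$ together with its inverse. Differentiating $e^{itA}Be^{-itA}$ gives the commutators.
\end{proof}

Now fix a set of signal and auxiliary channels and a class of networks closed under series connection. Fix also an integer $n$, and \emph{restrict all operators to states with at most $n$ photons}. Let $\hat\cC$ be the weakly closed convex hull of the operators $e^{-i\tau\Omega}S$, where $S$ belongs to a network in the class. It is a convex semigroup, because multiplication is separately weakly continuous.

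Let $P$ be the projection onto the auxiliary vacuum. For $G$-networks $P\in\hat\cC$, as it is the average of the phase shifts $e^{i\theta N_{\rm aux}}$. If there are no auxiliary channels, $P=I$. In both cases we put $\cC=P\hat\cC P$, regarded on the signal space. The symbols $\cW$ and $\la$ refer to this semigroup unless stated otherwise.

\begin{lemma}
\label{lem:extreme}
Let $U\in\cU$. If the restriction of $U$ belongs to $\cC$ for all large $n$, then $U$ is attainable.
\end{lemma}

\begin{proof}
We may assume that the test vectors $\psi_i$ have at most $n$ photons. The real linear functional
$$
\ell(C)=\sum_i\mathrm{Re}\,\langle U\psi_i\otimes\Phi,C(\psi_i\otimes\Phi)\rangle
$$
is weakly continuous and takes the value $\sum_i\|\psi_i\|^2$ on $\hat\cC$. Its supremum over the unitaries $C=e^{-i\tau\Omega}S$ is therefore at least this value. For unitary $C$,
$$
\sum_i\|C(\psi_i\otimes\Phi)-U\psi_i\otimes\Phi\|^2=2\sum_i\|\psi_i\|^2-2\ell(C),
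$$
and the lemma follows.
\end{proof}

For the rest of this section, $G$ is a component of finite order $k\le n$ with $m$ channels and scattering operator $S$. We use $m$ signal channels and $m$ auxiliary channels. Put
$$
R=\Gamma(S_1)^\dag S,\qquad T=R_k-I,
$$
so that $R_j=I$ for $j<k$. Let $\Pi$ be the projection onto $(\ker T)^\perp$ in $\F_k$.

The elementary cell of our construction is an interferometer. A beam splitter $\beta_\varepsilon$ rotates each signal channel into the corresponding auxiliary channel by a small angle $\varepsilon$. The nonlinearity $R$ acts on the auxiliary channels, the rotation is undone, and the auxiliary field is damped. The cell is thus
\begin{equation}
\label{eq:cell}
C_\varepsilon=Z\,\beta_\varepsilon^\dag(I\otimes R)\beta_\varepsilon,\qquad Z=z^{N_{\rm aux}},\quad |z|<1 .
\end{equation}
Since $N_{\rm aux}\ge0$, the operator $Z$ is the average of $e^{i\theta N_{\rm aux}}$ against the Poisson kernel at $z$. Hence $C_\varepsilon\in\hat\cC$ by Lemma \ref{lem:linear}.

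Along a chain of such cells the auxiliary field relaxes after a bounded number of steps, while the signal changes only after about $\varepsilon^{-2k}$ steps. Chains of weak beam splitters are familiar from optical Zeno gates \cite{FJP}. As in \cite{GvH,BHS}, the effective generator is a Schur complement.

\begin{lemma}
\label{lem:elim}
$\dG_k(\Pi)\in\la$.
\end{lemma}

\begin{proof}
For $\psi\in\F_j$, let $\iota_r\psi$ be the vector $\binom{j}{r}^{1/2}\psi$, regarded as an element of $\F_{j-r}\otimes\F_r$ with $r$ auxiliary photons. Then
$$
\beta_\varepsilon(\psi\otimes\Phi)=\sum_{r=0}^j(\cos\varepsilon)^{j-r}(\sin\varepsilon)^r\iota_r\psi,\qquad
\iota_k^\dag(I\otimes X)\iota_k=\dG_k(X).
$$
The terms with $r<k$ are annihilated by $I\otimes R-I$ and by its adjoint. Moreover $\beta_\varepsilon=I+O(\varepsilon)$ in norm. With $Q=I-P$ and $\zeta=z^k$, we obtain in norm
\begin{align*}
P(C_\varepsilon-I)P&=\varepsilon^{2k}\,\dG_k(T)+o(\varepsilon^{2k}),\\
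P(C_\varepsilon-I)Q&=\varepsilon^{k}\,\iota_k^\dag(I\otimes T)+o(\varepsilon^k),\\
Q(C_\varepsilon-I)P&=\varepsilon^{k}\,\zeta\,(I\otimes T)\iota_k+o(\varepsilon^k),\\
Q(C_\varepsilon-I)Q&=Q\{Z(I\otimes R)-I\}Q+o(1).
\end{align*}
The limit of the last block is invertible on $\ran Q$, because $\|ZQ\|\le|z|<1$.

By Lemma \ref{lem:wedge}, the operator $P\{I-t\varepsilon^{-2k}(C_\varepsilon-I)\}^{-1}P$ belongs to $\cC$. For small $t>0$, the formula for the inverse of a block matrix shows that it converges in norm, as $\varepsilon\to0^+$, to $\{I-t\,\dG_k(X_\zeta)\}^{-1}$, where
$$
X_\zeta=T+\zeta\,T(I-\zeta R_k)^{-1}T=(1-\zeta)(R_k-I)(I-\zeta R_k)^{-1}.
$$
Therefore $\dG_k(X_\zeta)\in\cW$ whenever $|\zeta|<1$.

Now take $\zeta=1-he^{i\alpha}$ with $|\alpha|<\pi/2$, and let $h\to0^+$. For $|w|=1$,
$$
\left|\frac{w-1}{1-\zeta w}\right|\le1+\frac{|1-\zeta|}{1-|\zeta|}\longrightarrow1+\frac1{\cos\alpha}.
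$$
The quotient $(w-1)/(1-\zeta w)$ vanishes at $w=1$ and tends to $-1$ elsewhere. By the spectral theorem for the unitary $R_k$, we have $X_\zeta/h\to-e^{i\alpha}\Pi$ strongly. As $\cW$ is a closed cone, $-e^{i\alpha}\dG_k(\Pi)\in\cW$. It remains to let $\alpha\to\pm\pi/2$.
\end{proof}

The effective interaction remembers the component only through $\Pi$. The next lemma shows that $\Pi$ mixes frequencies as thoroughly as energy conservation permits.

\begin{lemma}
\label{lem:full}
$\Pi$ is regular, and its kernel is nonzero almost everywhere on $\cE_k$.
\end{lemma}

\begin{proof}
Put $D=S_k-S_k^\circ\ne0$, so that $\ker D=\ker T$. We first show that the time kernel of $D$ vanishes wherever some output strictly precedes some input.

Let $\psi=\psi_-\otimes\psi_+$ and $\varphi=\varphi_-\otimes\varphi_+$ be $k$-photon vectors in $\F^-\otimes\F^+$ whose factors have definite photon numbers. Suppose that $\psi_+$ and $\varphi_-$ each contain at least one photon. Then $\psi_-$ and $\varphi_+$ contain fewer than $k$. Define $v,w\in\h$ by the partial inner products
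$$
v=\langle\varphi_-|V_-\psi_-,\qquad w=\langle\psi_+|V_+^\dag\varphi_+ .
$$
The definition of $S$ and (\ref{eq:hankel}) give
\begin{gather*}
O_+v=\langle\varphi_-|S(\psi_-\otimes\Phi),\qquad
O_-w=\langle\psi_+|S^\dag(\Phi\otimes\varphi_+),\\
\langle\varphi,S\psi\rangle=\langle w,v\rangle=\langle S(O_-w\otimes\Phi),\Phi\otimes O_+v\rangle .
\end{gather*}
These formulas express $\langle\varphi,S\psi\rangle$ through the action of $S$ and $S^\dag$ on fewer than $k$ photons. The same formulas hold for $G^\circ$, so $\langle\varphi,D\psi\rangle=0$. The field may be split at any time instead of zero, and the assertion follows.

Only two types of histories have no output strictly before an input. One consists of $k$ absorptions followed by $k$ emissions. The other consists of $k-1$ absorptions, one passage and $k-1$ emissions. Hence $D=Y-Y^\circ$, where $Y$ and $Y^\circ$ are the contributions of these two types for $G$ and $G^\circ$.

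In the frequency representation, each interval between events contributes
$$
\hat K(\nu)=\int_0^\infty e^{(K+i\nu)u}\,du=-(K+i\nu)^{-1},
$$
where $\nu$ is the net frequency absorbed so far. Here $K$ acts on some $\h_j$ with $j\ge1$, so $\hat K$ has no real poles. Up to a constant, the kernel of $Y$ is the symmetrization in $x$ and in $y$ of
\begin{multline}
\label{eq:kernel}
\langle e_0|L\hat K(x_k)\cdots L\hat K(x_2+\cdots+x_k)\,\big[W+L\hat K(E)M\big]\\
\times\hat K(y_1+\cdots+y_{k-1})M\cdots\hat K(y_1)Me_0 ,
\end{multline}
where $E=\sum x_a=\sum y_a$ and channel indices are suppressed. The factors on either side of the bracket are real analytic and square integrable on $\Sigma_k(E)$. The bracket acts on the finite-dimensional space $\h_{k-1}\otimes\C^m$. The same holds for $Y^\circ$.

Consequently the rank of $D(E)$ is bounded uniformly in $E$, and $\ran D(E)^\dag$ consists of real analytic functions. The kernel of $D$ is real analytic on the vector space $\cE_k$ and is not identically zero, so $D(E)\ne0$ for almost every $E$. Now $\Pi(E)$ is the projection onto $\ran D(E)^\dag$. It has bounded rank, and for almost every $E$ its kernel is a real analytic function on $\Sigma_k(E)\times\Sigma_k(E)$ that is not identically zero. The zeros of such a function form a null set.
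\end{proof}

\section{Limit networks}

We have obtained one $k$-body Hamiltonian, with both signs. Frequency-dependent phase shifts will isolate its matrix elements between arbitrary small frequency intervals. By Lemma \ref{lem:full} almost none of these is missing, so that all $k$-body Hamiltonians in $\cM$ become available. Commutators then reach the interactions of more than $k$ photons. This argument, carried out in section \ref{sec:proofs}, gives our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be a component of finite order $k$ with $p$ channels, and let $m\ge1$. A unitary $U$ on the Fock space of $m$ signal channels is attainable by $G$-networks if and only if $U\in\cU_k$. Networks with $2\max(m,p)$ channels in total suffice. In particular, if $k=2$, every unitary that fixes the vacuum and conserves photon number and total frequency is attainable.
\end{theorem}

Thus a nonlinear component $G$ can imitate a component $G'$, up to a delay, exactly when the order of $G$ does not exceed that of $G'$. The strength, bandwidth and resonance frequency of the nonlinearity play no role.

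For the atoms (\ref{eq:atom}) we can dispense with cavities, beam splitters and auxiliary channels. Let $\mathcal L$ be a set of linewidths. An \emph{$\mathcal L$-chain} is a series connection of atoms on a single channel, with arbitrary detunings and with linewidths in $\mathcal L$. Its scattering operator is a product $S_{\Delta_r,\gamma_r}\cdots S_{\Delta_1,\gamma_1}$.

\begin{theorem}
\label{thm:atoms}
If $\mathcal L$ has one element, the scattering operators of all $\mathcal L$-chains commute. If $\mathcal L$ has at least two elements, every $U\in\cU$ is attainable by $\mathcal L$-chains.
\end{theorem}

The first assertion is the known integrability of the model \cite{RY}. The second says that integrability is the only obstruction, however close the two linewidths may be.

\begin{example}
Send in $j$ photons before time zero, and project on the event that they all leave after time zero. The resulting operator is $O_+O_-^\dag$, which has rank $\dim\h_j$. Hence $S_j=S_j^\circ$ forces $\dim\h_j=\dim\h_j^\circ$. It follows that every finite-dimensional component with $\h\ne\h_0$ is nonlinear.

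For (\ref{eq:jc}) with $g\neq0$, the dimensions of $\h_2$ and $\h_2^\circ$ are $2$ and $3$. For (\ref{eq:atom}) they are $0$ and $1$. Both models have order two, so eliminating the cavity does not change what can be built. By (\ref{eq:kernel}), a cavity with $H=\chi\,b^{\dag k}b^k$, where $\chi\ne0$ and $k\ge2$, has order $k$. All the cases of Theorem \ref{thm:main} therefore occur, and an arbitrarily weak Kerr cavity is universal.
\end{example}

\begin{example}
The ideal cross-Kerr gate $(-1)^{N_1N_2}$ on two channels lies in $\cU$. So does the sorter that shifts the $m$ channels cyclically by $N$ places, and hence routes a pulse according to its photon number. Any component of order two implements these operations to any accuracy, on any prescribed finite-dimensional space of inputs, with the pulse shapes restored.

This is consistent with \cite{Sha,GB,XRF}. By (\ref{eq:kernel}), the operator $S_2-S_1^{\otimes2}$ of a finite network has fibres of finite rank. A given network therefore acts linearly on some states with one photon in each channel, and $(-1)^{N_1N_2}$ is not a limit of networks in operator norm. The strong topology in Theorem \ref{thm:main} is thus essential. So is the delay, since networks are causal and elements of $\cU$ need not be.
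\end{example}

\section{Networks with a coherent input}

The conservation laws can be lifted by supplying a reference for phase and time, an idea that goes back to Aharonov and Susskind \cite{AS}; see also \cite{BRS}. Since Theorem \ref{thm:main} provides all symmetric unitaries, a laser pulse can serve as that reference. It contains many photons, so the order of the component becomes irrelevant too.

Let $f$ be the Gaussian pulse with $\hat f(\omega)=(2\pi)^{-1/4}e^{-\omega^2/4}$. Let $\xi_\nu$ be the normalized coherent state with amplitude $\sqrt\nu\,f$ in one additional channel.

\begin{theorem}
\label{thm:laser}
Let $G$ be any nonlinear component and let $U$ be any unitary on $\F$. For all $\psi_1,\dots,\psi_q\in\F$ and $\eta>0$ there are $\nu>0$, $\tau\in\R$ and a $G$-network with scattering operator $S$ such that
$$
\|S(\psi_i\otimes\xi_\nu\otimes\Phi)-e^{i\tau\Omega}(U\psi_i\otimes\xi_\nu\otimes\Phi)\|<\eta,\qquad i=1,\dots,q.
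$$
\end{theorem}

Any separable system can be encoded in one photon of a further channel. We may therefore take for $U$ the solution, at a fixed time, of an arbitrary unitary Hudson--Parthasarathy equation, whether passive or not. The joint state of the system and its output field is then reproduced by a static network.

\section{Proofs}
\label{sec:proofs}

In the first two subsections we keep the photon cutoff $n$ and the notation of section \ref{sec:weak}.

\subsection{Proof of Theorem \ref{thm:main}}

\nparagraph{Step 1: necessity and a reduction}
Every element of a $G$-network, and every delay, belongs to the group $\cU_k$ of the signal and auxiliary channels together. The conservation laws and the identities $U_j=U_1^{\otimes j}$, $j<k$, pass to strong limits on the signal space. This proves necessity.

For sufficiency we may assume $m=p$. If $p<m$, we add trivial channels to $G$, which does not change its order. If $m<p$, we add signal channels and replace $U$ by $U\otimes I$. The results of section \ref{sec:weak} now apply. By Lemma \ref{lem:linear}, $\cC$ contains $\Gamma(u)$ for all unitary matrix functions $u$. Hence $\la$ is invariant under conjugation by these operators.

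\nparagraph{Step 2: localization in frequency}
Let $X\in\cM_j$ be regular, and let $I_1,\dots,I_{2j}$ be disjoint bounded intervals. Given unitary matrices $u_l$ and angles $\theta_l$, define $u(\omega)=e^{i\theta_l}u_l$ on $I_l$ and $u(\omega)=I$ elsewhere. Then $u^{\otimes j}X(u^{\otimes j})^\dag$ is a trigonometric polynomial in the $\theta_l$. Consider its coefficient of
$$
\exp i(\theta_1+\cdots+\theta_j-\theta_{j+1}-\cdots-\theta_{2j}),
$$
which is a finite linear combination of conjugates of $X$. This monomial arises only if there is one output frequency in each of $I_1,\dots,I_j$ and one input frequency in each of $I_{j+1},\dots,I_{2j}$. The coefficient therefore has the kernel
\begin{equation}
\label{eq:local}
(u_1\otimes\cdots\otimes u_j)\,X(x,y)\,(u_{j+1}\otimes\cdots\otimes u_{2j})^\dag,\qquad(x,y)\in I_1\times\cdots\times I_{2j},
\end{equation}
extended by permutation symmetry and zero elsewhere.

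\begin{lemma}
\label{lem:dense}
Let $j\ge2$. Let $\lb\subset\cM_j$ be a linear subspace that is invariant under conjugation by all unitaries $u^{\otimes j}$ and contains a full family. Then $\lb$ is $\sigma$-weakly dense in $\cM_j$.
\end{lemma}

\begin{proof}
A $\sigma$-weakly continuous functional on $\cM_j$ has the form
$$
X\mapsto\int\tr(\rho(E)X(E))\,dE,\qquad\int\|\rho(E)\|_1\,dE<\infty .
$$
Suppose that it vanishes on $\lb$, and let $X\in\lb$ be regular. By the Cauchy--Schwarz inequality in each fibre, $\|\rho(y,x)\|\,\|X(x,y)\|$ is integrable on $\cE_j$. Applying the functional to (\ref{eq:local}) gives
$$
\int_{\cE_j\cap(I_1\times\cdots\times I_{2j})}\tr\big(\rho(y,x)\,c\,X(x,y)\,c'\big)=0
$$
whenever $c$ and $c'$ are tensor products of unitaries. By linearity this holds for all matrices $c,c'$.

As $j\ge2$, almost every point of $\cE_j$ has $2j$ distinct coordinates, and the boxes with disjoint sides determine measures on the set of such points. The integrand thus vanishes almost everywhere. Where $X(x,y)\ne0$, the matrices $cX(x,y)c'$ span the full matrix algebra, so that $\rho(y,x)=0$. Since $\lb$ contains a full family, $\rho=0$. The Hahn--Banach theorem completes the proof.
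\end{proof}

\nparagraph{Step 3: all $k$-body interactions}
The space $\{X\in\cM_k:\dG_k(X)\in\la\}$ is $\sigma$-weakly closed and invariant under conjugation by $u^{\otimes k}$. It contains the full family $\{\Pi\}$, by Lemmas \ref{lem:elim} and \ref{lem:full}. By Lemma \ref{lem:dense},
\begin{equation}
\label{eq:kbody}
\dG_k(X)\in\la\qquad\text{for all }X\in\cM_k.
\end{equation}

\nparagraph{Step 4: more than $k$ photons}
For $k\le r\le n$ define
$$
\lb_r=\{A_r:A\in\la,\ A_j=0\text{ for all }j<r\}.
$$
We claim that $\lb_r$ is $\sigma$-weakly dense in $\cM_r$. For $r=k$ this follows from (\ref{eq:kbody}). Let $r>k$. The space $\lb_r$ is invariant under conjugation by $u^{\otimes r}$, so it suffices to find a full family in it.

We will convert the frequencies $y$ into $x$ by $r-1$ two-photon collisions. For $(x,y)\in\cE_r$ put
$$
\mu_l(x,y)=y_1+\cdots+y_{l+1}-x_1-\cdots-x_l,\qquad0\le l\le r-1.
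$$
Then $\mu_0=y_1$, $\mu_{r-1}=x_r$ and $\mu_{l-1}+y_{l+1}=x_l+\mu_l$. The coordinates $x_a$, $y_a$ and the functions $\mu_1,\dots,\mu_{r-2}$ are distinct linear forms on $\cE_r$, so they take distinct values at almost every point. Fix such a point. Choose pairwise disjoint open intervals with rational endpoints,
$$
I_a\ni y_a,\quad J_a\ni x_a\quad(1\le a\le r),\qquad F_l\ni\mu_l\quad(1\le l\le r-2),
$$
and put $F_0=I_1$, $F_{r-1}=J_r$. All operators below refer to the first channel.

For $1\le l\le r-1$, let $X^{(l)}\in\cM_2$ be the operator whose kernel is $1$ when one input lies in each of $F_{l-1},I_{l+1}$ and one output lies in each of $J_l,F_l$, and is $0$ otherwise. Choose a set $\mathcal T_l$ of $k-2$ of the $r-2$ intervals $J_1,\dots,J_{l-1},I_{l+2},\dots,I_r$. Put
$$
B^{(l)}=\dG_2(X^{(l)})\prod_{F\in\mathcal T_l}N_F ,
$$
where $N_F$ counts the photons with frequency in $F$. The intervals occurring in $B^{(l)}$ are disjoint, so it is a $k$-body operator and lies in $\la$ by (\ref{eq:kbody}). Hence so does
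$$
A=[B^{(r-1)},[\,\cdots[B^{(2)},B^{(1)}]\cdots]] .
$$

Every product in the expansion of $A$ lowers the occupation of each of $I_1,\dots,I_r$ by one. Thus $A$ vanishes on fewer than $r$ photons, and on $\F_r$ it acts only on states with exactly one photon in each $I_a$. On these states $B^{(l)}$ must act after $B^{(l-1)}$, because $F_{l-1}$ is initially empty and only $B^{(l-1)}$ fills it. Consequently
$$
A_r=(B^{(r-1)}\cdots B^{(1)})_r ,
$$
and all the factors $N_F$ in this product equal one.

Energy conservation in each collision determines the intermediate frequencies. Up to a positive constant, the kernel of $A_r$ is therefore the symmetrization of the indicator function of
$$
\{(x,y)\in\cE_r:x_a\in J_a,\ y_a\in I_a,\ \mu_l(x,y)\in F_l\text{ for all }a,l\}.
$$
This is a bounded neighbourhood of the chosen point, so $A_r$ is regular. There are countably many choices of intervals, and the resulting operators form a full family.

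\nparagraph{Step 5: conclusion}
Consider a $\sigma$-weakly continuous functional $(\rho_k,\dots,\rho_n)$ on $\cM_k\oplus\cdots\oplus\cM_n$ that vanishes on the part of $\la$ lying in this algebra. Step 4 with $r=n$ gives $\rho_n=0$. Step 4 with $r=n-1$ then gives $\rho_{n-1}=0$, and so on. As $\la$ is closed,
$$
\cM_k\oplus\cdots\oplus\cM_n\subset\la .
$$
Let $U\in\cU_k$. The unitary $\Gamma(U_1)^\dag U$ lies in $\cM$ and is the identity on fewer than $k$ photons. By the Borel functional calculus, its restriction equals $e^{iA}$ for a self-adjoint $A\in\cM_k\oplus\cdots\oplus\cM_n$. Hence $U\in\cC$ for every $n\ge k$, and Lemma \ref{lem:extreme} proves the theorem. \qed

\vskip.2cm
Steps 2--5 used only two properties of $\cC$: it contains $\Gamma(u)$ for all unitary $u$, and $\dG_k(X)\in\la$ for all $X$ in some full family.

\subsection{Proof of Theorem \ref{thm:atoms}}

Now $m=1$, there are no auxiliary channels, and $\cC$ is generated by atoms and delays. For two linewidths we will verify the two properties just stated, with $k=2$. The main difficulty is to obtain linear elements.

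\nparagraph{Bethe ansatz}
On symmetric functions in the Sobolev space $H^1(\R^j)$ define
$$
\delta(\varphi,\psi)=\sum_{a<b}\int\overline{\varphi(t)}\,\psi(t)\,\delta(t_a-t_b)\,dt,\qquad
q_\gamma(\varphi,\psi)=\langle\nabla\varphi,\nabla\psi\rangle-2\gamma\,\delta(\varphi,\psi).
$$
The trace inequality
\begin{equation}
\label{eq:trace}
\delta(\psi,\psi)\le C_j\|\psi\|\,\|\nabla\psi\|
\end{equation}
shows that $q_\gamma$ is closed and bounded below. Its operator $H_\gamma$ is the Hamiltonian of the attractive $\delta$-Bose gas. The free Hamiltonian $H_0$ is multiplication by $\sum\omega_a^2$.

A \emph{Bethe function} with distinct rapidities $\lambda_1,\dots,\lambda_j\in\C$ is a symmetric function given, for $t_1<\cdots<t_j$, by a sum over permutations
$$
\psi_\lambda(t)=\sum_\pi c_\pi\exp\Big(-i\sum_a\lambda_{\pi(a)}t_a\Big).
$$
The coefficients must satisfy the following condition: for each $a$, the number
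\begin{equation}
\label{eq:bethe}
c_\pi\,\{\gamma+i(\lambda_{\pi(a)}-\lambda_{\pi(a+1)})\}
\end{equation}
changes sign when $\pi(a)$ and $\pi(a+1)$ are exchanged. We use the Plancherel theorem of Heckman and Opdam \cite{HO}; see also \cite{PS}. It states that pairing with the bounded Bethe functions maps $\F_j$ unitarily onto an $L^2$ space of rapidities, and that $\Omega$ and $H_\gamma$ become multiplication by $\sum\lambda_a$ and $\sum\lambda_a^2$. The rapidities form strings with spacing $i\gamma$ and real centres, and the spectral measure is absolutely continuous in the centres.

In this representation \cite{RY,MCC},
\begin{equation}
\label{eq:yudson}
S_{\Delta,\gamma}\text{ is multiplication by }\prod_a s_{\Delta,\gamma}(\lambda_a).
\end{equation}
We include a verification. In a history of the atom, absorptions and emissions alternate, and a passage has the factor $1$. Hence
\begin{equation}
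\label{eq:interval}
(S_{\Delta,\gamma}\psi)(t)=\int\chi(t,u)\,\psi(t-u)\prod_a\mu(du_a),
\end{equation}
where $\mu(du)=\delta_0(du)-\gamma e^{-(i\Delta+\gamma/2)u}du$ on $[0,\infty)$, and $\chi$ indicates that the intervals $(t_a-u_a,t_a)$ are pairwise disjoint. The same formula with $\chi=1$ gives $\Gamma(s_{\Delta,\gamma})$. As $\mu$ is a finite measure, (\ref{eq:interval}) also acts on bounded functions, and by duality it suffices to compute its action on $\psi_\lambda$.

For ordered times, let $g_a$ be the amplitude that $t_1,\dots,t_a$ have left, the atom is unexcited, and the other photons have yet to arrive. Let $f_a$ be the amplitude that $t_1,\dots,t_a$ have left, the atom is excited at time $t_{a+1}$, and $t_{a+2},\dots,t_j$ have yet to arrive. The sum over histories is then computed by the recursion
\begin{gather*}
g_0=\psi_\lambda,\qquad g_{a+1}=g_a+\sqrt\gamma\,f_a,\qquad
(\partial_{a+1}+i\Delta+\gamma/2)f_a=-\sqrt\gamma\,g_a,\\
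f_a=f_{a-1}\quad\text{on }t_a=t_{a+1},
\end{gather*}
where $f_0$ is bounded as $t_1\to-\infty$, and its result is $g_j$. Write $s=s_{\Delta,\gamma}$; almost no $\lambda$ meets the pole of $s$. We claim that $g_a$ arises from $\psi_\lambda$ by multiplying each term by $s(\lambda_{\pi(1)})\cdots s(\lambda_{\pi(a)})$. The differential equation holds term by term, and $f_0$ inherits boundedness at $-\infty$ from $\psi_\lambda$. The matching condition follows from (\ref{eq:bethe}) and the identity
$$
s(\lambda)s(\lambda')-2s(\lambda)+1=\gamma^{-1}(s(\lambda)-1)(s(\lambda')-1)\{\gamma+i(\lambda-\lambda')\}.
$$
This proves (\ref{eq:yudson}), and with it the first assertion of the theorem. From now on let $\gamma_1<\gamma_2$ belong to $\mathcal L$.

\nparagraph{Step 1: large detuning}
For fixed $\lambda\in\C$ and $|\Delta|\to\infty$,
$$
\log s_{\Delta,\gamma}(\lambda)=\frac{i\gamma}{\Delta}+\frac{i\gamma\lambda}{\Delta^2}+\frac{i\gamma(\lambda^2-\gamma^2/12)}{\Delta^3}+O(\Delta^{-4}).
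$$
We apply this to $S_{\Delta,\gamma}^J$, using (\ref{eq:yudson}) and dominated convergence. Taking $J=\lfloor\theta\Delta/\gamma\rfloor$ with $\theta>0$ and $\Delta\to+\infty$ shows that all phase shifts $e^{i\theta N}$ lie in $\cC$. Next take $J=\lfloor t\Delta^3/\gamma\rfloor$, where $\Delta$ has the sign of $t$. The terms that are constant or linear in $\lambda$ can be cancelled by a phase shift and a delay. Thus
$$
e^{itH_{\gamma_1}},\ e^{itH_{\gamma_2}}\in\cC\qquad\text{for all }t\in\R.
$$

\nparagraph{Step 2: cancelling the contact interaction}
As forms, $\gamma_2H_{\gamma_1}-\gamma_1H_{\gamma_2}=(\gamma_2-\gamma_1)H_0$. The two operators have different domains and enter with opposite signs, so we give a direct argument in place of the Trotter formula. For $h>0$ the resolvents
$$
Q_1=(I-ihH_{\gamma_1})^{-1},\qquad Q_2=(I+ihH_{\gamma_2})^{-1}
$$
belong to $\cC$, being averages of the groups of step 1. For fixed $c>0$ we therefore have
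$$
X_h=\frac ch\,\{\gamma_2(Q_1-I)+\gamma_1(Q_2-I)\}\in\cW .
$$
Fix $\psi$, and put $u=(I-X_h)^{-1}\psi$ and $v_l=Q_lu$. Then
\begin{equation}
\label{eq:res}
u-ic\gamma_2H_{\gamma_1}v_1+ic\gamma_1H_{\gamma_2}v_2=\psi .
\end{equation}
Take the real part of the inner product with $u=v_1-ihH_{\gamma_1}v_1=v_2+ihH_{\gamma_2}v_2$. This gives
$$
\|u\|^2+ch\big(\gamma_2\|H_{\gamma_1}v_1\|^2+\gamma_1\|H_{\gamma_2}v_2\|^2\big)=\mathrm{Re}\,\langle u,\psi\rangle\le\|\psi\|^2 .
$$
Hence $\|H_{\gamma_l}v_l\|=O(h^{-1/2})$ and $\|u-v_l\|=O(h^{1/2})$ as $h\to0^+$. It follows that $q_{\gamma_l}(v_l,v_l)=O(h^{-1/2})$, and so $\|\nabla v_l\|=O(h^{-1/4})$ by (\ref{eq:trace}). A second application of (\ref{eq:trace}) yields
$$
\delta(v_1-v_2,v_1-v_2)=O(h^{1/2}h^{-1/4})\longrightarrow0 .
$$
Pairing (\ref{eq:res}) with a vector $\varphi$ in the domain of $H_0$ gives
$$
\langle\varphi,u\rangle-ic\,\langle H_0\varphi,\gamma_2v_1-\gamma_1v_2\rangle+2ic\gamma_1\gamma_2\,\delta(\varphi,v_1-v_2)=\langle\varphi,\psi\rangle .
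$$
The contact term tends to zero by the Cauchy--Schwarz inequality. Every weak limit point of $u$ is therefore equal to $\{I-ic(\gamma_2-\gamma_1)H_0\}^{-1}\psi$. As $(I-X_h)^{-1}\in\cC$, we conclude that $(I-itH_0)^{-1}\in\cC$ for $t>0$. Replacing $i$ by $-i$ covers $t<0$. The exponential formula now gives $e^{itH_0}\in\cC$ for all real $t$.

\nparagraph{Step 3: linear elements}
Strong dispersion separates the photons in time, and an atom then acts as a cavity. Indeed, $\chi=0$ in (\ref{eq:interval}) only if two of the input times are within $u_a+u_b$ of one another. Hence
$$
\|(S_{\Delta,\gamma}-\Gamma(s_{\Delta,\gamma}))\psi\|\le\int\sum_{a<b}\big\|1_{\{|t_a-t_b|\le u_a+u_b\}}\psi\big\|\prod_l|\mu|(du_l).
$$
Replace $\psi$ by $e^{-itH_0}\psi$ and let $t\to\infty$. Under free evolution the relative coordinate $t_a-t_b$ leaves every bounded set, so the right-hand side tends to zero by dominated convergence. Since $\Gamma(s_{\Delta,\gamma})$ commutes with $H_0$,
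$$
e^{itH_0}S_{\Delta,\gamma_1}e^{-itH_0}\longrightarrow\Gamma(s_{\Delta,\gamma_1})\quad\text{strongly}.
$$
By Lemma \ref{lem:linear}(i), $\cC$ contains $\Gamma(u)$ for every measurable unimodular function $u$.

\nparagraph{Step 4: a full family}
Let $B$ be a bounded frequency interval. The projection $P_B=\Gamma(1_B)$ is the average over $\theta$ of $\Gamma(\exp(i\theta1_{\R\setminus B}))$, so it lies in $\cC$. Let $\la_B$ be the Lie algebra associated with $P_B\cC P_B$.

On $\ran P_B$ the forms $q_\gamma$ are bounded. By the spectral theorem, the operators
$$
h^{-1}P_B\{(I\mp ihH_{\gamma_1})^{-1}-I\}P_B
$$
converge weakly, as $h\to0^+$, to $\pm i$ times the operator of $q_{\gamma_1}$ on $\ran P_B$. That operator thus belongs to $\la_B$, by Lemma \ref{lem:wedge}. The same holds for $q_0$, and hence for the form $\delta$. The operator of $\delta$ on $\ran P_B$ is the restriction of $\dG_2(X_B)$, where $X_B$ has the constant kernel $1/2\pi$ on $\cE_2\cap B^4$.

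Let $I_1,\dots,I_4\subset B$ be disjoint intervals. Let $X$ have the kernel $1/2\pi$ on the symmetrization of $\cE_2\cap(I_1\times\cdots\times I_4)$ and zero elsewhere. By step 3 and the localization (\ref{eq:local}), the restriction of $\dG_2(X)$ belongs to $\la_B$. This operator commutes with $P_B$ and does not depend on $B$. If $A$ is its real or imaginary part, then $e^{itA}P_B\in\cC$ for all $t$. Letting $B\uparrow\R$ gives $\dG_2(X)\in\la$.

As the endpoints of the $I_l$ range over the rationals, these operators $X$ form a full family. Steps 2--5 of the previous subsection now prove the theorem. \qed

\subsection{Proof of Theorem \ref{thm:laser}}

Let $k$ be the order of $G$, and write $\F_{\le n}=\bigoplus_{j\le n}\F_j$. The unitaries that leave some $\F_{\le n}$ invariant are strongly dense in the unitary group. We may thus assume that $\F_{\le n}$ reduces $U$ and contains all the $\psi_i$.

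The Gaussian $\hat f^{\otimes j}$ factorizes into a function $g_j(E)$ of the total frequency and a normalized symmetric function of the relative frequencies. Here $g_j^2$ is the centred normal density of variance $j$. Keep the second factor fixed and let the first be arbitrary, for each $j\ge1$. This defines a subspace
$$
\mathcal K\cong L^2(\{1,2,\dots\}\times\R)
$$
of the Fock space of the additional channel, on which $N$ and $\Omega$ act as multiplication by the coordinates $j$ and $E$.

Apart from a vacuum component of norm $e^{-\nu/2}$, the state $\xi_\nu$ lies in $\mathcal K$, and
$$
\xi_\nu(j,E)=(e^{-\nu}\nu^j/j!)^{1/2}g_j(E).
$$
Extend this function by zero to $j\le0$. The Poisson weights concentrate on $j\sim\nu$, and for fixed $a\in\mathbb Z$ the ratio of the weights at $j-a$ and $j$ tends to one there. Also $\|g_{j-a}(\cdot-\omega)-g_j\|\to0$ as $j\to\infty$, for fixed $\omega\in\R$. Hence
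\begin{equation}
\label{eq:shift}
\|\xi_\nu(\cdot-a,\cdot-\omega)-\xi_\nu\|\longrightarrow0\qquad(\nu\to\infty).
\end{equation}

On $\F_{\le n}\otimes\mathcal K$ we change variables from $(j,E)$ to the total number $j'=j+N_{\rm sig}$ and the total frequency $E'=E+\Omega_{\rm sig}$. This identifies the subspace $j'>n+k$ unitarily with
$$
\F_{\le n}\otimes L^2(\{j'>n+k\}\times\R).
$$
Let $\tilde U$ act on this subspace as $U\otimes I$ in the new variables, and as the identity on its orthogonal complement in the Fock space of all $m+1$ channels. Then $\tilde U$ conserves total number and total frequency, and it is the identity on fewer than $k$ photons. Thus $\tilde U\in\cU_k$.

For $\psi\in\F_{\le n}$, the part of $\psi\otimes\xi_\nu$ outside this subspace tends to zero as $\nu\to\infty$. In the new variables, the remaining part is the function
$$
(j',E')\longmapsto\xi_\nu(j'-N_{\rm sig},E'-\Omega_{\rm sig})\,\psi .
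$$
By (\ref{eq:shift}), the spectral theorem and dominated convergence, it differs from $\xi_\nu(j',E')\psi$ by $o(1)$ in norm. Applying this to $\psi_i$ and to $U\psi_i$, we obtain
$$
\|\tilde U(\psi_i\otimes\xi_\nu)-U\psi_i\otimes\xi_\nu\|\longrightarrow0 .
$$
Fix $\nu$ so that these norms are less than $\eta/2$. Theorem \ref{thm:main}, applied to $\tilde U$ and the vectors $\psi_i\otimes\xi_\nu$ with tolerance $\eta/2$, provides the required network. \qed

\end{document}
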